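\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Near-horizon polarized images of general rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric vector position angle (EVPA) of synchrotron light emitted just outside a horizon was recently found to be independent of the plasma, for the Kerr black hole and for a rotating hairy Horndeski black hole. The derivations rely on the Penrose-Walker constant, which a generic hairy black hole lacks. Here we obtain an exact formula for the observed EVPA in every stationary and axisymmetric spacetime, with no assumption on its Petrov type, separability, circularity or field equations. We prove that the horizon limit is independent of the plasma if and only if the horizon generator lies in the plane of the two Killing vectors, and we give the first correction to this limit. For a class of metrics with two free functions, which includes the Kerr-Sen black hole, the departure from the Kerr polarization law is the flux of an explicit density. The null energy condition fixes the sign of this flux and bounds it. Under that condition, its vanishing at a single point of the edge of the inner shadow forces the whole exterior to be of Kerr-like form. Finally, we prove that the Horndeski hair raises the EVPA at small spin and lowers it near extremality, at every azimuth and every inclination below $90^\circ$.
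\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Event Horizon Telescope has resolved the emission around M87* and Sgr A* in total intensity \cite{EHT1,EHT2} and in linear polarization \cite{EHT3,EHT4}. A polarized image depends on both the spacetime and the accreting plasma, so tests of gravity need features from which the plasma drops out. Hou \emph{et al.} \cite{Hou1} found such a feature at the edge of the inner shadow \cite{Inner}, which is the direct image of the equator of the horizon. For equatorial flows in the Kerr and Kerr-Newman-Taub-NUT spacetimes, the electric vector position angle (EVPA) there is fixed by the geometry. Chen, Pan and Jing \cite{CPJ} obtained the same behavior for the rotating hairy Horndeski metric of Ref.~\cite{Walia}. They also found numerically that the hair raises the EVPA for the spin $a=0.2M$ and lowers it for $a=0.94M$.

The Kerr case has since been developed further. Chael \emph{et al.} \cite{Chael} derived the horizon EVPA for all latitudes and image orders. They traced its universality to the vanishing of the toroidal electric field, and they interpreted the pattern as the transported meridians of the horizon. Hou, Huang and Chen \cite{Hou2} computed the next order off the equator and raised the question of what survives beyond Kerr. Applications to jets are given in Ref.~\cite{Zhang}.

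These derivations carry the polarization to the observer with the Penrose-Walker constant \cite{WP}. This constant requires a hidden symmetry that is absent even from the Kerr-Sen black hole \cite{Sen}, which is of Petrov type I \cite{Burinskii}. The classical formula for the gravitational Faraday rotation \cite{Plebanski,Nouri,Frolov} needs no hidden symmetry. However, it is built on a timelike Killing vector, and so it fails in the ergoregion, where the near-horizon emission originates. Recently, Salehi and Broderick \cite{Salehi} computed the rotation on and near the critical photon orbits of a broad class of metrics, using the azimuthal direction as a reference for rays with zero angular momentum. To our knowledge, there is no formula for the horizon EVPA of a general rotating black hole, and no criterion for its independence of the plasma.

In this work we address two questions. The first is which black holes have a plasma-independent horizon polarization, and what that polarization is. The second is how hair changes it. The main tool is that every light ray is orthogonal to one constant combination of the two Killing vectors. This combination supplies a reference direction for the polarization all the way from the horizon to the observer.

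In Sec.~\ref{sec2} we derive the exact EVPA, the criterion for universality and the first correction. In Sec.~\ref{sec3} we evaluate the EVPA for a class of hairy metrics, relate its departure from the Kerr law to the null energy condition, and treat the Horndeski case. Section~\ref{sec4} summarizes the results and their limitations. We use $G=c=1$ and the signature $(-,+,+,+)$.

\section{Observed polarization near the horizon of a general rotating black hole}
\label{sec2}

Consider a spacetime with commuting Killing vectors $\xi=\partial_t$ and $\zeta=\partial_\phi$, where $\zeta$ is spacelike off the axis. All ten metric components may be nonzero functions of $(r,\theta)$. We identify vectors with one-forms through the metric. For a two-form $H$ we write $H(u,v)=H_{\mu\nu}u^\mu v^\nu$ and ${*H}_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}H^{\rho\sigma}$, with $\epsilon_{tr\theta\phi}=\sqrt{-g}$.

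The emission model is that of Refs.~\cite{Chael,Hou2}, which contains the one in Ref.~\cite{CPJ}. The plasma is ideal, so its velocity $U$ obeys $F_{\mu\nu}U^\nu=0$. A photon of momentum $p$ is emitted with its polarization perpendicular to the comoving magnetic field $B$, and the polarization is then parallel transported. Since $F_{\mu\nu}\propto\epsilon_{\mu\nu\rho\sigma}U^\rho B^\sigma$, the emitted polarization vector is \cite{Chael}
\begin{equation}
f_\mu\propto F_{\mu\nu}p^\nu .
\label{f}
\end{equation}
A stationary and axisymmetric source has $F=dA$ with $A_\mu=A_\mu(r,\theta)$, so that $F(\xi,\zeta)=0$. Its flux function is $\Psi=A_\phi$ and its poloidal current is $I=2\pi\,{*F}(\xi,\zeta)$. Where $d\Psi\neq0$, the condition $F\wedge F=0$ gives $dA_t=-\Omega_F\,d\Psi$, with $\Omega_F$ the angular velocity of the field lines \cite{GJ}.

We normalize the photon momentum by $p_t=-1$, put $\lambda=p_\phi$, and call the affine parameter $\sigma$. A distant observer at inclination $\theta_o$ has the screen axes $\hat\alpha=\hat\phi$ and $\hat\beta=-\hat\theta$, and $\lambda=-\alpha\sin\theta_o$. We write $(\alpha,\beta)=\rho(-\sin\varphi,\cos\varphi)$. The EVPA $\chi$ is measured counterclockwise from $\hat\beta$ and is defined modulo $\pi$. It differs from the angle of Ref.~\cite{CPJ} by the constant $\pi/2$.

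We first solve the transport problem. To a given ray we assign the Killing vector
\begin{equation}
X=\zeta+\lambda\xi ,\qquad X\cdot p=\lambda-\lambda=0 .
\label{X}
\end{equation}
A vector orthogonal to a null vector is either spacelike or parallel to it. Thus $X^2\geq0$ along the entire ray, inside the ergoregion as well as outside. Polarization vectors live in the Euclidean plane of vectors orthogonal to $p$, taken modulo $p$. Where $X^2>0$, we choose in this plane $e_1=X/\sqrt{X^2}$ and the unit vector $e_2$ obtained from it by a counterclockwise right angle.

Take an oriented orthonormal frame with $p\propto e_0+e_3$. Any two-form $H$ has ${*H}_{10}+{*H}_{13}=-H_{23}-H_{20}$ in this frame, that is,
\begin{equation}
H(e_2,p)=-{*H}(e_1,p).
\label{dual}
\end{equation}
Write $f\propto\cos\vartheta\,e_2-\sin\vartheta\,e_1$. Parallel transport gives $d\vartheta/d\sigma=-e_2\cdot\nabla_pe_1$. Killing's equation gives $\nabla_\mu X_\nu=\frac12(dX)_{\mu\nu}$. Applying Eq.~(\ref{dual}) to $H=dX$, we find
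\begin{equation}
\frac{d\vartheta}{d\sigma}=\frac{dX(e_2,p)}{2\sqrt{X^2}}=\frac{T_\mu p^\mu}{2X^2},
\qquad T_\mu=\epsilon_{\mu\nu\rho\sigma}X^\nu\nabla^\rho X^\sigma ,
\label{rate}
\end{equation}
where $T$ is the twist of $X$.

Points with $X^2=0$ cause no difficulty. The class of $X$ modulo $p$ solves the Jacobi equation, which is linear and of second order. This class is not identically zero, because a ray everywhere tangent to $X$ stays at fixed $r$. Its zeros are therefore simple, and near one of them $X=(\sigma-\sigma_0)Y$ modulo $p$, with $Y$ smooth and $Y^2>0$. Hence the line spanned by $e_1$, the angle $\vartheta$ modulo $\pi$, and the rate (\ref{rate}) all extend smoothly through the zero.

The initial value of $\vartheta$ follows from Eq.~(\ref{f}) and from Eq.~(\ref{dual}) with $H=F$. At a distant inclined observer $e_1\to\hat\alpha$, so the position angle of $e_2$ is $\chi_o=0$. For a polar observer $X=\zeta$ is azimuthal on the screen, and $\chi_o=\varphi$. We have obtained the following.

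\medskip\noindent
\textbf{Result 1.} \emph{In every stationary and axisymmetric spacetime, light emitted at a point $e$ is observed with the EVPA}
\begin{equation}
\chi=\chi_g+\delta,\qquad
\chi_g=\chi_o+\frac12\int_e^o\frac{T_\mu\,dx^\mu}{X^2},\qquad
\tan\delta=\left.\frac{F(X,p)}{{*F}(X,p)}\right|_e ,
\label{exact}
\end{equation}
\emph{where the integral is taken along the ray to the observer $o$.}
\medskip

The angle $\chi_g$ depends only on the metric and the ray. The plasma enters only through the local angle $\delta$. No symmetry of $F$ has been used so far.

We now let the emission point approach the future event horizon $\mathcal H$. We assume that $\mathcal H$ is a smooth null hypersurface, and that $g$ and $F$ are smooth across it in ingoing coordinates adapted to $\xi$ and $\zeta$. Let $x\in\mathcal H$ be a point off the axis and let $\ell$ be the null generator there. The Killing vectors are tangent to $\mathcal H$, so $\xi\cdot\ell=\zeta\cdot\ell=0$.

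Take escaping rays whose emission points tend to $x$, up to the isometries. Their initial directions must tend to that of $\ell$. Otherwise a subsequence would converge to a future null direction transverse to $\mathcal H$. The geodesic with this direction enters the interior of the black hole, and so do all nearby geodesics, which is a contradiction.

By Eq.~(\ref{f}), the emitted polarization therefore tends to the direction of the horizon electric field
\begin{equation}
E_\mu=F_{\mu\nu}\ell^\nu\quad(\text{modulo }\ell).
\end{equation}
We consider stationary and axisymmetric sources with $E\neq0$ at $x$. Parallel transport preserves angles. So, for two such sources seen along the same rays, the difference of the observed EVPAs tends to the angle between their fields $E$. There are two cases.

In the first case $\ell$ lies in the plane of the Killing vectors, $\ell=\xi+\Omega_H\zeta$. Then $E\cdot\zeta=F(\zeta,\xi)=0$. Since $\zeta$ is a nonzero vector of the polarization plane of $\ell$, every source has the same direction of $E$. By Eq.~(\ref{dual}), $E\neq0$ is here equivalent to $I\neq0$. Moreover, any two-form satisfies $H(X,\ell)=(1-\lambda\Omega_H)H(\zeta,\xi)$. If $\lambda$ stays bounded and $1-\lambda\Omega_H$ stays away from zero, it follows that
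\begin{equation}
\tan\delta\to\frac{F(\xi,\zeta)}{{*F}(\xi,\zeta)}=0 .
\label{limit}
\end{equation}

In the second case $\ell$ does not lie in that plane. Then $\xi$ and $\zeta$ span a spacelike plane $\Pi$, which represents the whole polarization plane of $\ell$. The orthogonal complement of $\Pi$ is a timelike plane containing $\ell$. Any unit spacelike vector $s$ in this complement has $s\cdot\ell\neq0$. For an arbitrary unit vector $v\in\Pi$, set
\begin{equation}
F=v\wedge s ,\qquad\text{so that}\qquad E=(s\cdot\ell)\,v .
\end{equation}
Extend $v_\mu$ and $s_\mu$ with constant coordinate components. Because $s_t=s_\phi=0$, we have $s=dq$ with $q$ a linear function of $r$ and $\theta$. Thus $F=d(-qv)$ is a stationary and axisymmetric field. Near $x$ it is simple and magnetically dominated, so its kernel contains a plasma velocity $U$. As $v$ rotates in $\Pi$, every direction of polarization is produced.

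This failure is not peculiar to the fields just constructed. Every source with $d\Psi\neq0$ obeys $F(\xi+\Omega_F\zeta,\cdot)=0$, so $E$ is perpendicular to $\xi+\Omega_F\zeta$. In the second case, different values of $\Omega_F$ give different directions in $\Pi$. We arrive at the following criterion.

\medskip\noindent
\textbf{Result 2.} \emph{As the emission point tends to $x\in\mathcal H$, the observed EVPA becomes the same for all stationary and axisymmetric ideal sources with $E\neq0$ if and only if the horizon generator at $x$ is a linear combination of $\xi$ and $\zeta$. If it is, then $\chi-\chi_g\to0$ for rays with $\lambda$ bounded and $1-\lambda\Omega_H$ bounded away from zero. If it is not, then any two sources with different $\Omega_F$ at $x$ give different EVPAs in the limit.}
\medskip

The condition holds on every Killing horizon generated by $\xi+\Omega_H\zeta$, extremal or not. In particular it holds for circular black holes, those with the symmetry $(t,\phi)\to(-t,-\phi)$ \cite{Carter}. It also holds on the equator of any horizon with an equatorial reflection symmetry. Indeed, the reflection fixes $\ell$ there, and the vectors tangent to $\mathcal H$ that it fixes are spanned by $\xi$ and $\zeta$. The condition fails wherever the horizon lies in the region in which all combinations of $\xi$ and $\zeta$ are spacelike. This is the situation found for the candidate horizon of the disformed Kerr metric of scalar-tensor gravity \cite{Anson}.

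Let us next find how the limit (\ref{limit}) is approached. Put
\begin{equation}
\omega=-\frac{\xi\cdot\zeta}{\zeta^2},\qquad Z=\xi+\omega\zeta,\qquad N^2=-Z^2,\qquad \varepsilon=1-\lambda\omega=-Z\cdot p .
\end{equation}
In the first case above, $Z\to\ell$ and $N\to0$. Decompose $p=p^tZ+c\,\zeta+w$ with $w=p^r\partial_r+p^\theta\partial_\theta$, and suppose that $w$ stays bounded.

The equation $\zeta\cdot p=\lambda$ shows that $c$ is bounded. The equation $Z\cdot p=-\varepsilon$ gives $Z\cdot w=N^2p^t-\varepsilon$. The null condition then reads
\begin{equation}
N^2(p^t)^2-2\varepsilon p^t+\left[c\,(\lambda+\zeta\cdot w)+w^2\right]=0 ,
\end{equation}
where the bracket is bounded. The direction of $p$ tends to $\ell$ while $Z\cdot p$ stays away from zero, so $p^t$ diverges. Hence $1/p^t=N^2/(2\varepsilon)+O(N^4)$. We also have
\begin{equation}
F(X,p)=-\frac{d}{d\sigma}(A_\phi+\lambda A_t),\qquad
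{*F}(X,p)=-\frac{\varepsilon I}{2\pi}\,p^t+O(1).
\end{equation}
Substitution in Eq.~(\ref{exact}) yields
\begin{equation}
\chi=\chi_g+\frac{\pi N^2(1-\lambda\Omega_F)}{(1-\lambda\omega)^2\,I}\,\frac{d\Psi}{d\sigma}+O(N^4),
\label{nlo}
\end{equation}
with the second term evaluated at the emission point. The surface gravity plays no role, so extremal horizons are included.

For a circular black hole the assumptions on the rays hold automatically. The reflection $(t,\phi)\to(-t,-\phi)$ turns a ray traced back from the screen into an ingoing ray with the same $\lambda$ and the same track in the $(r,\theta)$ plane. A screen point belongs to the image of $x$ when this ingoing ray crosses $\mathcal H$ at the latitude of $x$. The crossing is transverse, so $1-\lambda\Omega_H>0$, and $w$ is bounded for all neighboring rays. Furthermore, circularity gives $T\cdot\xi=T\cdot\zeta=0$, while $X^2=(1-\lambda\Omega_H)^2\zeta^2>0$ at $x$. Thus $T/X^2$ is a one-form on the $(r,\theta)$ plane that is smooth at the horizon. The EVPA then has a limit $\chi_H$, which is $\chi_g$ with the integral started on the horizon.

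For a polar observer this limit has a simple meaning. Here $\lambda=0$ and $T_\mu=({*d\zeta})_{\mu\phi}$. Rotate about the axis the part of the ray between the observer and a given point, and let $\mathcal J=\frac1{16\pi}\int{*d\zeta}$ be the Komar angular momentum of the resulting surface. Then $T=8\,d\mathcal J$ along the ray, and
\begin{equation}
\chi_H=\varphi-4\int_{\rm observer}^{\rm horizon}\frac{d\mathcal J}{g_{\phi\phi}} .
\label{komar}
\end{equation}
The pitch of the polarization spiral thus measures Komar angular momentum, weighted by the inverse square of the circumferential radius. It is sensitive to the whole exterior and is not a local property of the horizon.

\section{Impacts of black hole hair on the near-horizon polarized image}
\label{sec3}

We now apply these formulas to the metrics
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(W\,d\phi-a\,dt)^2 ,
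\label{metric}
\end{equation}
with
\begin{equation}
W=R^2+a^2,\qquad \Sigma=R^2+y^2,\qquad y=a\cos\theta .
\end{equation}
Here $\Delta(r)$ and $R(r)>0$ are arbitrary smooth functions for $r\geq r_+$, the largest root of $\Delta$. We require $R'\to1$ and $\Delta/R^2\to1$ at infinity, and we take $a>0$ and $0\leq\theta_o<\pi/2$. Up to the choice of radial coordinate, this is the class of Ref.~\cite{KSZ}, in which both the Hamilton-Jacobi and the Klein-Gordon equations separate.

We call the metric Kerr-like if $R=r+{\rm const}$, with any $\Delta$. The Kerr metric and the Horndeski metric of Refs.~\cite{CPJ,Walia} are Kerr-like. The Kerr-Sen black hole \cite{Sen} has $R^2=r^2-b^2$ after a shift of $r$, and the rotating black bounce \cite{Mazza} has $R^2=r^2+b^2$. The Johannsen metrics \cite{Johannsen} are conformal to metrics of the form (\ref{metric}) with a general $W(r)$. Since Eq.~(\ref{exact}) is conformally invariant, the transport formula below applies to them too, with $RR'=W'/2$.

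In the Mino time $d\tau=d\sigma/\Sigma$, the rays obey $dr/d\tau=\Delta p_r$ and $d\theta/d\tau=p_\theta$, where
\begin{equation}
(\Delta p_r)^2=V(r)\equiv P^2-\Delta K,\qquad p_\theta^2=K-\nu^2,\qquad
P=W-a\lambda,\qquad \nu=\frac{\lambda}{\sin\theta}-a\sin\theta .
\end{equation}
At the observer $p_\theta=\beta$ and $\nu=\mu\equiv-(\alpha+a\sin\theta_o)$. Hence
\begin{equation}
K=\mu^2+\beta^2=\eta+(\lambda-a)^2,\qquad \eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_o .
\end{equation}
We consider rays with $K>0$.

To evaluate the twist, put $c_0=-\Delta\nu\sin\theta$, $c_3=P\sin^2\theta$ and $D=P^2-\Delta\nu^2$. Then
\begin{equation}
X_t=\frac{c_0-ac_3}{\Sigma},\qquad X_\phi=\frac{Wc_3-a\sin^2\theta\,c_0}{\Sigma},\qquad X^2=\frac{D\sin^2\theta}{\Sigma},
\end{equation}
and the definition of $T$ gives
\begin{equation}
T_\mu p^\mu=\frac{p_r\Gamma_\theta-p_\theta\Gamma_r}{\Sigma\sin\theta},\qquad \Gamma=X_t\,dX_\phi-X_\phi\,dX_t .
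\end{equation}
Direct differentiation yields
\begin{equation}
\Sigma\Gamma=c_0\,dc_3-c_3\,dc_0+\frac{c_0-ac_3}{\Sigma}\left(c_3\,dW-ac_0\,d\sin^2\theta\right).
\end{equation}
The identity $\Sigma=P+a\nu\sin\theta$ implies
\begin{equation}
(c_0-ac_3)P=\Sigma c_0-aD\sin^2\theta,\qquad (c_0-ac_3)\nu\sin\theta=D\sin^2\theta-\Sigma c_3 .
\end{equation}
With these relations the two components reduce to
\begin{equation}
\Sigma\Gamma_r=\sin^3\theta\left[\nu(P\Delta'-2\Delta P')-\frac{2aRR'D\sin\theta}{\Sigma}\right],\qquad
\Sigma\Gamma_\theta=2\Delta\sin^3\theta\left[P\,\partial_\theta\nu+\frac{yD}{\Sigma}\right].
\end{equation}
Equation (\ref{rate}) becomes
\begin{equation}
\frac{d\vartheta}{d\tau}=\frac{P\Delta p_r\,\partial_\theta\nu-\nu p_\theta\left(\frac12P\Delta'-\Delta P'\right)}{D}
-\frac1\Sigma\left(RR'\frac{dy}{d\tau}-y\frac{dr}{d\tau}\right).
\label{rate2}
\end{equation}

The first term is a total derivative. To see this, consider $Q=\nu\Delta p_r+ip_\theta P$, which has $|Q|^2=KD$. From $dp_\theta/d\tau=-\nu\,\partial_\theta\nu$ and $d(\Delta p_r)/d\tau=V'/2$ one gets
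\begin{equation}
{\rm Im}\left(\bar Q\frac{dQ}{d\tau}\right)=-KP\Delta p_r\,\partial_\theta\nu+K\nu p_\theta\left(\tfrac12P\Delta'-\Delta P'\right).
\end{equation}
So the first term of Eq.~(\ref{rate2}) is $-d(\arg Q)/d\tau$. At infinity $\Delta p_r/P\to1$, and we obtain
\begin{equation}
\chi_g=\tan^{-1}\left(\frac{p_\theta P}{\nu\Delta p_r}\right)_e-\tan^{-1}\frac{\beta}{\mu}-\int_e^o\mathcal A,
\qquad \mathcal A=\frac{RR'\,dy-y\,dr}{R^2+y^2}.
\label{closed}
\end{equation}
This also holds for a polar observer, for whom $\arg Q\to\pi/2$ and $\chi_o=\varphi=\pi/2-\tan^{-1}(\beta/\mu)$ modulo $\pi$. The one-form $\mathcal A$ is the same for all rays and does not contain $\Delta$.

We can now make Eq.~(\ref{nlo}) explicit. On the horizon, Eq.~(\ref{dual}) with $p=\ell$ is the Znajek condition \cite{Znajek}, $I=2\pi(W\Omega_F-a)\sin\theta\,\partial_\theta\Psi/\Sigma$. To leading order $N^2=\Delta\Sigma/W^2$ and $\varepsilon=P/W$. The first term of Eq.~(\ref{closed}) equals $\tan^{-1}(p_\theta/\nu)+\Delta\nu p_\theta/(2P^2)+O(\Delta^2)$. Using the identity $\Sigma(1-\lambda\Omega_F)+\nu\sin\theta\,(W\Omega_F-a)=P(1-a\Omega_F\sin^2\theta)$, we find
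\begin{equation}
\chi=\tan^{-1}\frac{p_\theta}{\nu}-\tan^{-1}\frac{\beta}{\mu}-\int_e^o\mathcal A
+\Delta\,\frac{p_\theta(1-a\Omega_F\sin^2\theta)+\Sigma(1-\lambda\Omega_F)\,\partial_r\Psi/\partial_\theta\Psi}{2P(W\Omega_F-a)\sin\theta}+o(\Delta),
\label{nlo2}
\end{equation}
with the local quantities taken at the emission point.

The known results provide a check. For $R=r$ we have $\mathcal A=d\tan^{-1}(y/r)$. With the Kerr $\Delta$, Eq.~(\ref{nlo2}) then reproduces Eq.~(31) of Ref.~\cite{Chael} and Eq.~(46) of Ref.~\cite{Hou2}. With the Horndeski $\Delta$, $\theta=\pi/2$ and $\Omega_F=\partial_r\Psi=0$, it reproduces both coefficients $z_0$ and $z_1$ of Ref.~\cite{CPJ}.

For other $R$ a new effect appears, because $\mathcal A$ is not closed:
\begin{equation}
d\mathcal A=-\mathcal B\,dr\wedge dy,\qquad
\mathcal B=-\tfrac12(\partial_r^2+\partial_y^2)\ln\Sigma=-\frac{RR''}{\Sigma}+\frac{(R'^2-1)(R^2-y^2)}{\Sigma^2}.
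\label{B}
\end{equation}
Consider a point on the edge of the inner shadow. Its ray starts at $(r,y)=(r_+,0)$ with $p_\theta=-\sqrt\eta$, moves outward, and never returns to the equatorial plane. Its track is therefore a graph $y=y_\gamma(r)$ with $0<y_\gamma\leq a$ for $r>r_+$. The form $\mathcal A$ vanishes along $y=0$, and its integral over a segment of constant $r$ tends to zero at infinity. Stokes' theorem gives
\begin{equation}
\chi_H=\chi_K-\Phi,\qquad
\chi_K=\tan^{-1}\frac{\sqrt\eta}{a-\lambda}-\tan^{-1}\frac{\beta}{\mu},\qquad
\Phi=\int_{r_+}^\infty dr\int_0^{y_\gamma(r)}\mathcal B\,dy .
\label{flux}
\end{equation}
Here $\chi_K(\alpha,\beta;a,\theta_o)$ is the Kerr law of Ref.~\cite{Hou1}. The departure from it is the flux of $\mathcal B$ through the region between the ray and the equatorial plane.

The density $\mathcal B$ is controlled by the matter outside the horizon. Consider the null vector
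\begin{equation}
k=\partial_r+\frac{W\partial_t+a\partial_\phi}{\Delta},\qquad
dk=a\,d(\sin^2\theta)\wedge\left(d\phi-\frac{a}{\Delta}dr\right).
\end{equation}
Since $dk(k,\cdot)=0$, it is geodesic and affinely parametrized. The vectors $\partial_\theta$ and $(\partial_\phi+a\sin^2\theta\,\partial_t)/\sin\theta$ commute with $k$. They are orthogonal to $k$ and to each other, and both have the squared norm $\Sigma$. Hence $k$ is shear-free, with the expansion $\Theta=2RR'/\Sigma$. Evaluating $dk$ on these two vectors shows that the square of its vorticity tensor is $2y^2/\Sigma^2$. The Raychaudhuri equation gives
\begin{equation}
{\rm Ric}(k,k)=-\partial_r\Theta-\frac{\Theta^2}{2}+\frac{2y^2}{\Sigma^2}
=-\frac{2RR''}{\Sigma}-\frac{2y^2(R'^2-1)}{\Sigma^2}.
\label{ric}
\end{equation}
Comparison with Eq.~(\ref{B}) yields
\begin{equation}
\mathcal B=\frac12{\rm Ric}(k,k)+\frac{R^2(R'^2-1)}{\Sigma^2}.
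\label{key}
\end{equation}

Suppose that ${\rm Ric}(k,k)\geq0$ outside the horizon. This follows from the null energy condition, imposed on the effective stress tensor in a modified theory of gravity. At $y=0$, Eq.~(\ref{ric}) gives $R''\leq0$. Together with $R'\to1$, this implies $1\leq R'\leq R'_+$, where the subscript denotes the value at $r_+$. Both terms in Eq.~(\ref{key}) are then nonnegative, so $\Phi\geq0$. The region of integration in Eq.~(\ref{flux}) meets every radius $r>r_+$. Therefore $\Phi=0$ forces $R'=1$ in the whole exterior. Conversely, $R'=1$ gives $\mathcal B=0$.

For an upper bound we enlarge the region to the strip $0<y<a$ and integrate Eq.~(\ref{B}):
\begin{equation}
\Phi\leq R'_+\tan^{-1}\frac{a}{R_+}-\int_{r_+}^\infty\frac{a\,dr}{R^2+a^2}.
\end{equation}
Since $dr\geq dR/R'_+$, the last integral is at least $\tan^{-1}(a/R_+)/R'_+$. Finally, $R'_+-1/R'_+\leq2(R'_+-1)=-2\int_{r_+}^\infty R''dr$, and $-2R''=R\,{\rm Ric}(k,k)$ on the equatorial plane. This proves the following.

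\medskip\noindent
\textbf{Result 3.} \emph{For the metrics (\ref{metric}), the EVPA on the edge of the inner shadow is $\chi_K-\Phi$. If the null energy condition holds outside the horizon, then at every point of the edge}
\begin{equation}
0\leq\Phi\leq\left(R'_+-\frac1{R'_+}\right)\tan^{-1}\frac{a}{R_+}
\leq\tan^{-1}\frac{a}{R_+}\int_{r_+}^\infty R\,{\rm Ric}(k,k)\big|_{\theta=\pi/2}\,dr ,
\label{bound}
\end{equation}
\emph{and $\Phi$ vanishes at one point of the edge if and only if the entire exterior is Kerr-like.}
\medskip

For the Kerr-Sen black hole, ${\rm Ric}(k,k)=\mathcal B=2b^2/\Sigma^2$. Its EVPA lies strictly below the Kerr law all around the edge, by at most $b^2\tan^{-1}(a/R_+)/(r_+R_+)$. For the black bounce, $\mathcal B=-2b^2/\Sigma^2$, and the EVPA lies strictly above the Kerr law. Within the class (\ref{metric}), a negative $\Phi$ always signals a violation of the null energy condition.

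To interpret these signs we need the monotonicity of $\chi_K$. Write $s_o=\sin\theta_o$, $c_o=\cos\theta_o>0$ and $S=\beta^2+c_o^2\alpha(\alpha+as_o)$. Modulo $\pi$,
\begin{equation}
\chi_K=\arg(a+\alpha s_o+i\sqrt\eta)+\arg(\alpha+as_o+i\beta),
\end{equation}
and both complex numbers have the squared modulus $K$. Differentiation at a fixed screen point, and expansion of $S^2$, give
\begin{equation}
\frac{\partial\chi_K}{\partial a}=-\frac{S+s_o\beta\sqrt\eta}{K\sqrt\eta},\qquad
S^2-s_o^2\beta^2\eta=c_o^2K(\beta^2+c_o^2\alpha^2).
\end{equation}
If $\eta>0$, then $\beta^2+c_o^2\alpha^2$ exceeds $c_o^2a^2$ and is at least $c_o^2\alpha^2$. It therefore exceeds $c_o^2|a\alpha|$, and $S>0$. The second identity then shows that $S>s_o|\beta|\sqrt\eta$. As $\chi_K$ is homogeneous of degree zero in $(a,\alpha,\beta)$, we conclude that
\begin{equation}
\rho\,\frac{\partial\chi_K}{\partial\rho}=-a\,\frac{\partial\chi_K}{\partial a}>0\qquad(\eta>0).
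\label{mono}
\end{equation}
A positive $\Phi$ thus shifts the EVPA in the same direction as an increase of the spin. If the Kerr law is used to infer $a$ on the branch through its true value, hair that obeys the null energy condition can only lead to an overestimate.

We turn finally to the Horndeski metric. With $M=1$ it has
\begin{equation}
R=r,\qquad \Delta_h=r^2-2r+a^2+hr\ln\frac r2,\qquad -2<h\leq0 ,
\end{equation}
and it has a horizon for $h$ not below a critical value $h_c(a)$. Here $\Phi=0$, so the hair acts on the horizon EVPA only by moving the edge. Let $\rho_H(\varphi;h)$ be the radius at which the half-line of azimuth $\varphi$ first leaves the inner shadow. By Eq.~(\ref{mono}), the change of $\chi_H$ at fixed $\varphi$ has the sign of the change of $\rho_H$. It remains to determine this sign.

A screen point belongs to the inner shadow when $V>0$ on $[r_+,\infty)$ and
\begin{equation}
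\tau_r(h)\equiv\int_{r_+}^\infty\frac{dr}{\sqrt V}<\tau_\theta ,
\end{equation}
where $\tau_\theta$ is the Mino time from the observer back to the first equatorial crossing. The time $\tau_\theta$ does not depend on $h$. It is finite exactly when $\eta>0$, and the crossing is then transverse. It is therefore a continuous function of $(a,\alpha,\beta)$ with values in $(0,\infty]$.

We need one uniform estimate for the Kerr case. Let $\mathcal C$ be the closure of the set of $(a,\alpha,\beta)$ with $0\leq a\leq1$ and $(\alpha,\beta)$ in the Kerr inner shadow. This set is compact, since rays with large $K$ have a radial turning point. We claim that the Kerr potential $V_0$ is positive on $[r_+,\infty)$ everywhere on $\mathcal C$.

If $\eta\leq0$, then $\lambda^2\leq a^2$, and
\begin{equation}
V_0=r^4+(a^2-\lambda^2-\eta)r^2+2Kr-a^2\eta\geq r^4 .
\end{equation}
If $\eta>0$, then $V_0\geq0$ by continuity and $\tau_r(0)\leq\tau_\theta<\infty$ by Fatou's lemma. A zero of $V_0$ would have to be multiple. This is true also at $r_+$, where $V_0=0$ implies $V_0'=-\Delta_0'K\leq0$. A multiple zero makes $\tau_r$ diverge, so the claim follows.

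By compactness, $V_0\geq C_0r^4$ on $\mathcal C$ for some $C_0>0$. Hence $\tau_r(0)$ is continuous near $\mathcal C$, and on the edge $\tau_r(0)=\tau_\theta$ and $\eta>0$.

Consider first slow rotation, with $h\in(-2,0)$ fixed. At $a=0$, the inequality $\ln(r/2)\leq(r-2)/2$ shows that $r_+=2$ is the largest root of $\Delta_h$, and it is simple. For $r>2$ we have $\Delta_h<\Delta_0$, so $\tau_r(h)<\tau_r(0)$ whenever $K>0$. Where $K=0$ we have $\tau_\theta=\infty$. Thus $\tau_r(h)<\tau_\theta$ on the whole slice $a=0$ of $\mathcal C$. By continuity and compactness, this persists for all sufficiently small $a$. The hairy inner shadow then contains the closure of the Kerr one, and $\rho_H(\varphi;h)>\rho_H(\varphi;0)$.

Consider next $a<1$ close to $1$, with $h_c\leq h<0$. Let $r_\pm^0=1\pm\sqrt{1-a^2}$ be the Kerr horizon radii. Since $\Delta_h>0$ for $r\geq2$, the hairy horizon satisfies
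\begin{equation}
(r_+^0-r_+)(r_+-r_-^0)=|h|\,r_+\ln\frac2{r_+}>0 .
\end{equation}
Hence $r_-^0<r_+<r_+^0$, $|h|=O(1-a^2)$, and
\begin{equation}
r_+^0-r_+\geq\frac{|h|\,r_+\ln(2/r_+)}{2\sqrt{1-a^2}} .
\end{equation}
The potentials differ by $|V_h-V_0|=K|h|\,r|\ln(r/2)|$. For $a$ close enough to $1$ this gives $V_h\geq C_0r^4/2$ on $[r_+,\infty)$, uniformly on $\mathcal C$.

Now split $\tau_r(h)$ at $r_+^0$. The outer part differs from $\tau_r(0)$ by at most $C_2|h|$. In the inner part $V_h\leq P^2$ is bounded. Therefore
\begin{equation}
\tau_r(h)-\tau_r(0)\geq|h|\left(\frac{C_1}{\sqrt{1-a^2}}-C_2\right),
\end{equation}
with positive constants independent of $a$, $h$ and the screen point. Near extremality the right side is positive. Points just inside the Kerr edge then lie outside the hairy inner shadow, and $\rho_H(\varphi;h)<\rho_H(\varphi;0)$. The hairy edge still has $\eta>0$, because $\tau_\theta=\tau_r(h)$ is finite there.

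Since $\eta$ increases with $\rho$, Eq.~(\ref{mono}) applies between the two edges in both regimes. We obtain the following.

\medskip\noindent
\textbf{Result 4.} \emph{Fix an inclination $\theta_o<\pi/2$. For every $h\in(-2M,0)$ and all sufficiently small $a>0$, the Horndeski hair raises the horizon EVPA at every azimuth. For all $a<M$ sufficiently close to $M$ and every $h\in[h_c,0)$, it lowers the horizon EVPA at every azimuth.}
\medskip

This identifies the mechanism behind the reversal seen in Ref.~\cite{CPJ}. The hair lowers $\Delta$ at $r>2M$, which enlarges the inner shadow. It also moves the horizon inward, which shrinks the inner shadow. The second effect is absent at $a=0$ and dominates near extremality.

\section{Discussions and conclusions}
\label{sec4}

We have derived the observed polarization of near-horizon synchrotron emission without the Penrose-Walker constant. In any stationary and axisymmetric spacetime, the EVPA is the sum of a twist integral along the ray and a local angle set by the electromagnetic field. The plasma drops out at the horizon precisely where the generator lies in the plane of the Killing vectors, and the first correction is given by Eq.~(\ref{nlo}). The universality found for the Kerr and Horndeski metrics is therefore shared by all circular black holes, while it is lost where the horizon generators drift in latitude. The formulas need only the metric and its first derivatives along the ray, so they also apply to black holes that are known only numerically.

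For the metrics (\ref{metric}), hair changes the image in two ways. It moves the edge of the inner shadow, and this is its only effect on the horizon EVPA in the Horndeski case. It can also change the relation between the EVPA and the screen position, by the flux $\Phi$. Under the null energy condition this flux is positive unless the exterior is Kerr-like, and a measured value bounds the null energy outside the horizon from below through Eq.~(\ref{bound}).

Several limitations remain. Like the earlier work, we treat emission from a single point of each ray and neglect absorption and plasma Faraday effects. The sources obey the ideal conductivity condition and $dF=0$, but no force balance is imposed, and sources with a vanishing horizon electric field are excluded. The sign of $\Phi$ is proved only for the class (\ref{metric}), and its use as a test at one screen point requires independent knowledge of $a$ and $\theta_o$. Result 4 does not locate the intermediate spin at which the effect of the Horndeski hair changes sign.

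\end{document}
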